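\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\up}{{\rightarrow f}}
\newcommand{\dn}{{f\rightarrow}}

\title{A Short Proof of the Lattice and Rural Hospitals Theorems
for Trading Networks with Frictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlegel showed that, under full substitutability and the laws of aggregate
demand and supply, equilibrium prices in a trading network with frictions form
a lattice and a rural hospitals theorem holds. We give a short, self-contained
proof under the same hypotheses. Instead of constructing a consistent selection
from each firm's demand correspondence, we break ties at the maximum of two
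equilibrium price vectors, and only on trades whose two prices differ. Each
equilibrium can then be compared with the perturbed prices on its own.

\medskip\noindent\emph{JEL-classification:} C78, D47, D52, L14
\end{abstract}

\section{Introduction}

With quasi-linear utility, equilibrium prices solve the dual of a surplus
maximization problem, and their structure can be read off from that problem.
Income effects, taxes and transaction costs remove this tool. Nevertheless, the
main theorem of \citet{Schlegel} shows that two familiar properties survive. If
firms have continuous and monotonic utility functions that satisfy full
substitutability and the laws of aggregate demand and supply, then
\begin{itemize}
\item[-] the coordinate-wise maximum and minimum of two equilibrium price
vectors are equilibrium price vectors, and
\item[-] the numbers of net purchases that firms make in one equilibrium can be
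reproduced at any other equilibrium price vector.
\end{itemize}
In this paper, we give a simpler proof of this theorem.

If firms are never indifferent at the relevant prices, the theorem follows by
counting trades. The difficulty lies in ties: a firm may demand several bundles,
and its choice has to fit the choices of its trading partners. Schlegel's
solution is to perturb both equilibrium price vectors, firm by firm, and to
select one demanded bundle at every coordinate-wise combination of the perturbed
vectors, in such a way that the selection inherits substitutability and remembers
the relevant trades of both equilibria.

We show that no such selection is needed. Suppose that we want to support the
maximum of equilibrium prices $p$ and $p'$. The equilibrium at $p'$ is only
needed on trades with $p'_\omega>p_\omega$. On these trades there is room to
lower prices while staying above $p$. We use this room to make all of a firm's
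optimal bundles agree on the trades for which we need $p'$. Whatever a comparison
with $p'$ says about these trades for \emph{some} optimal bundle then holds for
\emph{every} optimal bundle, including the one that a comparison with $p$
provides. Both comparisons are instances of one lemma, which is proved by
changing a single price at a time.

Section~\ref{model} describes the model. Section~\ref{results} states the theorem
and the comparison lemma and explains the argument. The two appendices contain
all proofs; they use no result from the literature.

\subsection{Related Literature}

Trading networks go back to \citet{Ostrovsky}, who builds on the matching models
of \citet{KC} and \citet{HM}. Lattice results with transfers were obtained by
\citet{DG} for one-to-one matching with general utility, by \citet{GS} for
quasi-linear exchange economies, and by \citet{H13} for quasi-linear networks.
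\citet{FJJT} introduce the model with frictions and prove existence of equilibria.

The closest work is \citet{Schlegel}, whose Theorem~1 we
reprove.\footnote{Our numbering of Schlegel's results, and our comparison of
proofs, refer to the version arXiv:1808.07924. We do not revisit his subsequent
results on extremal equilibria and incentives.} We keep several of his ideas.
Our Lemma~\ref{nib} is his Proposition~A.4, and its proof is a condensed form of
his. He also uses a common translation of price vectors to reach single-valued
demand, and he constructs the same supporting set of trades. The final count is of
the kind used by \citet{HM}. Our contribution is the partial tie-breaking at the
maximum, and the resulting reduction of the theorem to two applications of
Lemma~\ref{compare}. Remark~\ref{saving} lists the steps that this removes.

We describe a firm's choice by what it buys and what it refrains from selling.
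This device is taken from \citet{H13,H19}; see also \citet{SY}. For price
increases, Lemma~\ref{compare} is a form of monotone substitutability
\citep{H21,KSY}, which Schlegel also derives from his hypotheses. For price
decreases, it is a form of his invariance lemma (Lemma~A.1).

Finally, \citet{GSV} prove an abstract lattice theorem for correspondences with
``unified gross substitutes.'' That assumption already provides one bundle at the
maximum of two price vectors that is comparable with given bundles at both. In the
present model, finding such a bundle is the main task.

\section{Model}\label{model}

There are finitely many {\bf firms} $f\in F$ and {\bf trades} $\omega\in\Omega$.
Every trade has a buyer and a seller, who are different firms. For
$\Psi\subseteq\Omega$, let $\Psi_\up$ be the trades in $\Psi$ that $f$ buys (its
{\bf upstream} trades), $\Psi_\dn$ those that $f$ sells (its {\bf downstream}
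trades), and $\Psi_f:=\Psi_\up\cup\Psi_\dn$. The {\bf net purchases} of $f$ are
\[
n_f(\Psi):=|\Psi_\up|-|\Psi_\dn|.
\]
For price vectors $p,p'\in\R^\Omega$, we write $p\vee p'$ and $p\wedge p'$ for the
coordinate-wise maximum and minimum. When a single firm $f$ is under discussion,
price vectors are restricted to $\Omega_f$.

Firm $f$ has utility $u^f(\Psi,p)$ from a bundle $\Psi\subseteq\Omega_f$. This
utility depends only on the prices of the trades in $\Psi$. A bundle is either
infeasible, with utility $-\infty$ at all prices, or feasible, with finite utility
at all prices. Every firm has a feasible bundle. For each feasible $\Psi$ we assume:
\begin{itemize}
\item {\bf Continuity}: $u^f(\Psi,\cdot)$ is continuous.
\item {\bf Monotonicity}: $u^f(\Psi,p)$ is strictly decreasing in $p_\omega$ for
$\omega\in\Psi_\up$ and strictly increasing in $p_\omega$ for $\omega\in\Psi_\dn$.
\end{itemize}
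The {\bf demand} of $f$ is the non-empty set
$D^f(p):=\operatorname{argmax}_{\Psi\subseteq\Omega_f}u^f(\Psi,p)$.
The next lemma says that ties on any given set of trades can be broken without
touching the other prices.

\begin{lemma}\label{ties}
Let $p\in\R^{\Omega_f}$.
\begin{enumerate}
\item For all $q$ sufficiently close to $p$, we have $D^f(q)\subseteq D^f(p)$.
\item Let $B\subseteq\Omega_f$. There are vectors $q$ arbitrarily close to $p$,
and equal to $p$ outside $B$, such that $\Psi\cap B$ is the same for all
$\Psi\in D^f(q)$. For each $\omega\in B$ we may prescribe whether
$q_\omega\leq p_\omega$ or $q_\omega\geq p_\omega$.
\end{enumerate}
\end{lemma}
For $B=\Omega_f$, the second part gives prices at which demand is single-valued.

\subsection{Full Substitutability}

Call $p$ an {\bf upstream improvement} of $p'$ for $f$ if $p\leq p'$ on
$\Omega_\up$ and $p=p'$ on $\Omega_\dn$. Call it a {\bf downstream improvement} if
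$p\geq p'$ on $\Omega_\dn$ and $p=p'$ on $\Omega_\up$. Each of the six entries
below stands for the following requirement: whenever $p$ is an improvement of $p'$
of the indicated kind and $\Psi'\in D^f(p')$, some $\Psi\in D^f(p)$ satisfies the
entry.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & upstream improvement & downstream improvement\\
\midrule
SSS & $\{\omega\in\Psi_\up:p_\omega=p'_\omega\}\subseteq\Psi'_\up$
    & $\{\omega\in\Psi_\dn:p_\omega=p'_\omega\}\subseteq\Psi'_\dn$\\[3pt]
CSC & $\Psi'_\dn\subseteq\Psi_\dn$ & $\Psi'_\up\subseteq\Psi_\up$\\[3pt]
LAD, LAS & $n_f(\Psi)\geq n_f(\Psi')$ & $n_f(\Psi)\leq n_f(\Psi')$\\
\bottomrule
\end{tabular}
\end{center}
The first two rows are {\bf same-side substitutability} and {\bf cross-side
complementarity}. Together they form {\bf full substitutability (FS)}. The last row
contains the {\bf law of aggregate demand} (left) and the {\bf law of aggregate
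supply} (right). These are exactly the hypotheses of \citet{Schlegel}. In
particular, different entries may be satisfied by different bundles $\Psi$.

\begin{remark}\label{reverse}
Exchange the buyer and the seller of every trade, and replace $u^f(\Psi,p)$ by
$u^f(\Psi,-p)$. Demand at $p$ in this reversed network is demand at $-p$ in the
original one, net purchases change sign, and the two columns of the table are
exchanged. Hence the reversed network satisfies all of our assumptions whenever
the original one does.\qed
\end{remark}

The hypotheses exclude bundles that are only ever demanded in a tie near a given
price vector.

\begin{lemma}[No Isolated Bundles]\label{nib}
Let $D^f$ satisfy CSC, LAD and LAS, and let $\Psi\in D^f(p)$. Then there are
vectors $q$ arbitrarily close to $p$ with $D^f(q)=\{\Psi\}$.
\end{lemma}

\section{Results}\label{results}

\subsection{The Lattice Theorem and the Rural Hospitals Theorem}

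A {\bf competitive equilibrium} is a pair $[\Psi,p]$ with $\Psi\subseteq\Omega$ and
$p\in\R^\Omega$ such that $\Psi_f\in D^f(p)$ for every firm $f$.

\begin{theorem}[\citealp{Schlegel}]\label{main}
Suppose that every firm's demand satisfies FS, LAD and LAS. Let $[\Psi,p]$ and
$[\Psi',p']$ be competitive equilibria.
\begin{enumerate}
\item {\bf Lattice Theorem}: Both $p\vee p'$ and $p\wedge p'$ are equilibrium price
vectors.
\item {\bf Rural Hospitals Theorem}: There is an equilibrium $[\Psi'',p']$ with
$n_f(\Psi'')=n_f(\Psi)$ for every $f\in F$.
\end{enumerate}
\end{theorem}

To explain the proof, think of each trade as an object that goes to the buyer if
the trade is executed and stays with the seller otherwise. The {\bf holding} of $f$
under $\Psi$ is
\[
H_f(\Psi):=\Psi_\up\cup(\Omega_\dn\setminus\Psi).
\]
For every $\Psi\subseteq\Omega$, the firms' holdings partition $\Omega$, and
\begin{equation}\label{size}
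|H_f(\Psi)|=n_f(\Psi)+|\Omega_\dn|.
\end{equation}
Let $\cH^f(p):=\{H_f(\Psi):\Psi\in D^f(p)\}$ be the set of demanded holdings. Two
bundles of $f$ agree on a trade if and only if their holdings do, so
Lemmas~\ref{ties} and~\ref{nib} also apply to $\cH^f$. In terms of holdings,
purchases and sales obey the same rule.

\begin{lemma}[Comparison]\label{compare}
Let $D^f$ satisfy FS, LAD and LAS. Let $X\in\cH^f(p)$, and suppose that
$q_\omega\geq p_\omega$ for all $\omega\in\Omega_f\setminus X$. Then there is a
$Y\in\cH^f(q)$ with
\[
\{\omega\in X:q_\omega\leq p_\omega\}\subseteq Y
\quad\text{and}\quad |Y|\leq|X|.
\]
\end{lemma}

Now let $X$ and $X'$ be the holdings of $f$ in the two equilibria, and let
$S:=\{\omega:p'_\omega>p_\omega\}$. Suppose that each firm demands at $p\vee p'$ a
holding that contains both $X\setminus S$ and $X'\cap S$ and is no larger than $X$.
These holdings cover $\Omega$ and have total size at most $|\Omega|$. So they
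partition $\Omega$, and the market clears.

Lemma~\ref{compare} almost provides such a holding. Starting from $p$, it gives one
that contains $X\setminus S$ and is no larger than $X$. Starting from $p'$, it
gives one that contains $X'\cap S$. The two may differ, and breaking all ties
would disturb the prices outside $S$, on which the first comparison depends.
However, it suffices to break the ties on $X'\cap S$. Doing so by lowering these
prices slightly leaves both comparisons intact.

\begin{remark}\label{saving}
Apart from basic continuity facts, the absence of isolated bundles and the final
count, the proof in \citet{Schlegel} has three components:
\begin{itemize}
\item[-] an invariance lemma, proved by nested perturbations of three price vectors
(his Lemma~A.1);
\item[-] a selection lemma, applied to a set of up to $2^{|\Omega_f|}$ price vectors
(his Lemma~2);
\item[-] a lemma that perturbs $p'$, then perturbs $p$ and $p'$ together, and
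follows upstream and downstream trades separately through the selection (his
Lemma~3 and the claim in its proof).
\end{itemize}
Lemma~\ref{compare} and the perturbation just described replace all three. The
invariance property that we need becomes a one-line case of
Lemma~\ref{compare}.\qed
\end{remark}

\section{Conclusion}

The lattice and rural hospitals theorems for networks with frictions follow from a
comparison of demand at two price vectors, one partial tie-break per firm, and a
count of objects. The proof also separates the roles of the hypotheses. The
restrictions that substitutability and the aggregate laws place on multi-valued
demand enter only through Lemma~\ref{nib}. Strict monotonicity allows ties on a set
of trades to be broken using the prices of those trades alone, and this is what
makes a consistent selection unnecessary.

\begin{thebibliography}{99}

\bibitem[Demange and Gale(1985)]{DG}
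Demange, G. and D. Gale (1985). The strategy structure of two-sided matching
markets. \emph{Econometrica} 53, 873--888.

\bibitem[Fleiner et~al.(2019)]{FJJT}
Fleiner, T., R. Jagadeesan, Z. Jank\'o and A. Teytelboym (2019). Trading networks
with frictions. \emph{Econometrica} 87, 1633--1661.

\bibitem[Galichon et~al.(2022)]{GSV}
Galichon, A., L. Samuelson and L. Vernet (2022). Monotone comparative statics for
equilibrium problems. arXiv:2207.06731.

\bibitem[Gul and Stacchetti(1999)]{GS}
Gul, F. and E. Stacchetti (1999). Walrasian equilibrium with gross substitutes.
\emph{Journal of Economic Theory} 87, 95--124.

\bibitem[Hatfield et~al.(2013)]{H13}
Hatfield, J.~W., S.~D. Kominers, A. Nichifor, M. Ostrovsky and A. Westkamp (2013).
Stability and competitive equilibrium in trading networks. \emph{Journal of
Political Economy} 121, 966--1005.

\bibitem[Hatfield et~al.(2019)]{H19}
Hatfield, J.~W., S.~D. Kominers, A. Nichifor, M. Ostrovsky and A. Westkamp (2019).
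Full substitutability. \emph{Theoretical Economics} 14, 1535--1590.

\bibitem[Hatfield et~al.(2021)]{H21}
Hatfield, J.~W., S.~D. Kominers, A. Nichifor, M. Ostrovsky and A. Westkamp (2021).
Chain stability in trading networks. \emph{Theoretical Economics} 16, 197--234.

\bibitem[Hatfield and Milgrom(2005)]{HM}
Hatfield, J.~W. and P.~R. Milgrom (2005). Matching with contracts. \emph{American
Economic Review} 95, 913--935.

\bibitem[Kelso and Crawford(1982)]{KC}
Kelso, A.~S. and V.~P. Crawford (1982). Job matching, coalition formation, and
gross substitutes. \emph{Econometrica} 50, 1483--1504.

\bibitem[Kojima et~al.(2020)]{KSY}
Kojima, F., N. Sun and N.~N. Yu (2020). Job matching under constraints.
\emph{American Economic Review} 110, 2935--2947, and Online Appendix.

\bibitem[Ostrovsky(2008)]{Ostrovsky}
Ostrovsky, M. (2008). Stability in supply chain networks. \emph{American Economic
Review} 98, 897--923.

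\bibitem[Schlegel(2022)]{Schlegel}
Schlegel, J.~C. (2022). The structure of equilibria in trading networks with
frictions. \emph{Theoretical Economics} 17, 801--839. Preprint arXiv:1808.07924,
first posted in 2018.

\bibitem[Sun and Yang(2006)]{SY}
Sun, N. and Z. Yang (2006). Equilibria and indivisibilities: Gross substitutes and
complements. \emph{Econometrica} 74, 1385--1402.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{model}}

\subsection*{Proof of Lemma~\ref{ties}}
\begin{proof}
By continuity, a bundle that is not optimal at $p$ is not optimal near $p$. There
are finitely many bundles, so the first part follows.

For the second part, suppose that two demanded bundles disagree on some
$\omega\in B$. Move $p_\omega$ slightly in the prescribed direction. This changes
the utility of exactly one of the two bundles, so they are no longer both demanded.
By the first part, no new bundle becomes demanded. The demand set has therefore
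become strictly smaller. After finitely many such moves, each as small as we like,
all demanded bundles agree on $B$.
\end{proof}

\subsection*{Proof of Lemma~\ref{nib}}
\begin{proof}
Obtain $p^0$ from $p$ by slightly raising the upstream prices and slightly lowering
the downstream prices of all trades outside $\Psi$. This leaves the utility of
subsets of $\Psi$ unchanged and strictly lowers that of every other feasible bundle.
Hence $\Psi\in D^f(p^0)\subseteq2^\Psi$. By Lemma~\ref{ties}, there is a $q$ as
close to $p^0$ as we like, with $q\leq p^0$ on $\Omega_\up$ and $q\geq p^0$ on
$\Omega_\dn$, such that $D^f(q)=\{\Xi\}$ for some $\Xi\subseteq\Psi$.

Let $r$ have the upstream prices of $q$ and the downstream prices of $p^0$. As $r$
is an upstream improvement of $p^0$, CSC gives a $\Phi\in D^f(r)$ with
$\Psi_\dn\subseteq\Phi_\dn$. As $q$ is a downstream improvement of $r$ and $\Xi$ is
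the only bundle demanded at $q$, CSC and LAS give $\Phi_\up\subseteq\Xi_\up$ and
$n_f(\Xi)\leq n_f(\Phi)$. Thus
\[
|\Xi_\dn|=|\Xi_\up|-n_f(\Xi)\geq|\Phi_\up|-n_f(\Phi)=|\Phi_\dn|\geq|\Psi_\dn|.
\]
Making the two improvements in the opposite order, and using LAD in place of LAS,
gives $|\Xi_\up|\geq|\Psi_\up|$. Since $\Xi\subseteq\Psi$, we have $\Xi=\Psi$.
\end{proof}

\section{Proofs for Section~\ref{results}}

\subsection*{Proof of Lemma~\ref{compare}}
\begin{proof}
We first restate the hypotheses for holdings. If $r\leq r'$ differ only in the
price of $\omega$, and $\cH^f(r)=\{Z\}$ and $\cH^f(r')=\{Z'\}$, then
\begin{equation}\label{step}
Z\setminus\{\omega\}\subseteq Z'\quad\text{and}\quad|Z'|\leq|Z|.
\end{equation}
Indeed, if $\omega$ is upstream, then $r$ is an upstream improvement of $r'$. The
inclusion is SSS on $\Omega_\up$ and CSC on $\Omega_\dn$, and the inequality is LAD,
by~\eqref{size}. If $\omega$ is downstream, then $r'$ is a downstream improvement of
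$r$. The inclusion is CSC on $\Omega_\up$ and SSS on $\Omega_\dn$, and the inequality
is LAS.

Now suppose that $p$ and $q$ differ only in the price of $\omega$. By
Lemmas~\ref{ties} and~\ref{nib}, there is a small vector $t$ with
$\cH^f(p+t)=\{X\}$ and $\cH^f(q+t)\subseteq\cH^f(q)$. By the first part of
Lemma~\ref{ties}, both properties survive a small change in $t$. So by the second
part we may also assume that $\cH^f(q+t)=\{Y\}$, where $Y\in\cH^f(q)$. Apply
\eqref{step} to $p+t$ and $q+t$:
\begin{enumerate}
\item[(a)] If $q_\omega>p_\omega$, then $X\setminus\{\omega\}\subseteq Y$ and
$|Y|\leq|X|$.
\item[(b)] If $q_\omega<p_\omega$, then $Y\setminus\{\omega\}\subseteq X$ and
$|X|\leq|Y|$. In this case $\omega\in X$ by assumption, so $Y=X$.
\end{enumerate}

For general $q$, move from $p$ to $q$ one price at a time, making all decreases
first. By~(b), $X$ remains demanded throughout the decreases. By~(a), each increase
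leads to a demanded holding that is no larger than the previous one and loses at
most the trade whose price was raised. The last holding is the required $Y$.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}
\begin{proof}
Let $\bar p:=p\vee p'$, $S:=\{\omega:p'_\omega>p_\omega\}$ and
$\bar\Psi:=(\Psi\setminus S)\cup(\Psi'\cap S)$. We show that
\begin{equation}\label{join}
[\bar\Psi,\bar p]\text{ is an equilibrium, and }n_f(\bar\Psi)=n_f(\Psi)
\text{ for every }f\in F.
\end{equation}

Fix a firm $f$, and let $X:=H_f(\Psi)$, $X':=H_f(\Psi')$ and $B:=X'\cap S$, so that
$H_f(\bar\Psi)=(X\setminus S)\cup B$. By Lemma~\ref{ties}, we can lower the prices
in $B$ slightly from $\bar p$ to obtain a vector $q$ such that
$\cH^f(q)\subseteq\cH^f(\bar p)$ and all holdings in $\cH^f(q)$ agree on $B$. Since
$\bar p_\omega>p_\omega$ for $\omega\in B$, we can also keep $q\geq p$. We apply
Lemma~\ref{compare} twice.
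\begin{itemize}
\item \emph{From $p'$.} We have $q=\bar p\geq p'$ outside $X'$, and
$q\leq\bar p=p'$ on $B$. Hence some holding in $\cH^f(q)$ contains $B$, and
therefore all of them do.
\item \emph{From $p$.} We have $q\geq p$, with equality outside $S$. Hence some
$Y_f\in\cH^f(q)$ contains $X\setminus S$ and satisfies $|Y_f|\leq|X|$.
\end{itemize}
Thus $Y_f\in\cH^f(\bar p)$, $H_f(\bar\Psi)\subseteq Y_f$ and
$|Y_f|\leq|H_f(\Psi)|$. Summing over firms gives
\[
|\Omega|=\sum_{f\in F}|H_f(\bar\Psi)|\leq\sum_{f\in F}|Y_f|
\leq\sum_{f\in F}|H_f(\Psi)|=|\Omega|.
\]
So $H_f(\bar\Psi)=Y_f$ and $|Y_f|=|H_f(\Psi)|$ for every $f$. Together
with~\eqref{size}, this proves~\eqref{join}.

Applying~\eqref{join} to the reversed network of Remark~\ref{reverse} shows that,
for any two equilibria, the minimum of their price vectors also supports an
equilibrium with the same net purchases as the first. This completes the proof of
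the lattice theorem. For the rural hospitals theorem, apply the last statement to
$[\bar\Psi,\bar p]$ and $[\Psi',p']$. As $\bar p\wedge p'=p'$, we obtain an
equilibrium $[\Psi'',p']$ with $n_f(\Psi'')=n_f(\bar\Psi)=n_f(\Psi)$ for every $f$.
\end{proof}

\end{document}
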